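# A short proof of the cyclic descent theorem for conjugacy classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adin, Hegedüs and Roichman proved that the descent map on a conjugacy class of $S_n$ has a cyclic extension if and only if the cycle type is not $(r^k)$ with $r$ square-free. We give a short proof. Outside the exceptional cases, the symmetric function of the class is a sum of products of two Schur-positive functions. For such a product, a cyclic descent statistic is obtained by shuffling two permutations around a circle.

## 1. Introduction

Write $[n]=\{1,\dots,n\}$, and let $\operatorname{Des}\pi=\{i\in[n-1]:\pi_i>\pi_{i+1}\}$ for $\pi\in S_n$. Following [ARR], a *cyclic extension* of $\operatorname{Des}$ on a set $\mathcal A\subseteq S_n$ consists of a map $\operatorname{cDes}:\mathcal A\to 2^{[n]}$ and a bijection $\rho:\mathcal A\to\mathcal A$ such that, for all $\pi\in\mathcal A$,

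$$
\operatorname{cDes}(\pi)\cap[n-1]=\operatorname{Des}\pi,\qquad
\operatorname{cDes}(\rho\pi)=\operatorname{cDes}(\pi)+1 \pmod n,\qquad
\varnothing\ne\operatorname{cDes}(\pi)\ne[n].
$$

Let $\mathcal C_\lambda$ be the conjugacy class of cycle type $\lambda$, and let $L_\lambda$ be its symmetric function, defined in (F1) below. *Schur-positive* means homogeneous, with nonnegative integer coefficients in the Schur basis.

**Theorem.** *For a partition $\lambda$ of $n\ge1$, the following are equivalent.*

- **(a)** *The descent map on $\mathcal C_\lambda$ has a cyclic extension.*
- **(b)** *$\lambda$ is not of the form $(r^k)$ with $r$ square-free. (The integer $1$ is square-free.)*
- **(c)** *For some $0<a<n$ we have $L_\lambda=\sum_i f_ig_i$, where the $f_i$ and $g_i$ are Schur-positive of degrees $a$ and $n-a$ respectively.*

### Previous work

The equivalence of (a) and (b) is the main theorem of Adin, Hegedüs and Roichman [AHR]. To our knowledge, theirs is the only previous proof. Its main ingredients are:

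1. A criterion for (a) in terms of the coefficients of hook Schur functions in $L_\lambda$. This uses the existence of cyclic extensions for skew tableaux, which Adin, Reiner and Roichman [ARR] deduced from Postnikov's positivity theorem for toric Schur polynomials [P], and which Huang [H] later proved constructively.
2. Unimodality of the hook coefficients for $\lambda=(r)$, proved by binomial estimates and checks of small cases.
3. A product formula for the hook coefficients for $\lambda=(r^k)$, proved by character computations in wreath products and Mackey's formula.

For classes of involutions, Adin and Roichman [AR] gave an explicit construction.

### What is new

Our proof needs none of these three ingredients, and it uses no result of [AHR], [ARR], [H] or [P]. It rests on two arguments that we believe are new.

- **A factorization (Lemma 3).** If $r$ is not square-free, then the Lie symmetric function $L_r$ is a sum of products of Schur-positive functions of lower degree. This gives the new equivalent condition (c), which says that the higher Lie character of $\lambda$ is induced from a proper Young subgroup. For $\lambda$ with two distinct part sizes, (c) is classical and was used in [AHR, §4]. The point is that it also holds in the difficult case $(r^k)$.
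- **A direct count for products (Lemma 2).** The statement of this lemma also follows from [ARR], applied to disconnected shapes, but our proof is elementary. When one factor has degree $1$, our construction reduces to the horizontal rotations of Elizalde and Roichman [ER].

The reformulation in Lemma 1 is essentially that of [ARR, §§2–3]. We include its proof.

## 2. Standard facts

We write $h_k$, $p_k$, $s_\nu$ for the complete, power sum and Schur symmetric functions, $f[g]$ for plethysm, and $\mu$ for the Möbius function.

Let $\alpha=(\alpha_1,\dots,\alpha_t)$ be a sequence of nonnegative integers with sum $n$. Call $\pi\in S_n$ *$\alpha$-increasing* if it increases on each of the consecutive blocks of positions of lengths $\alpha_1,\dots,\alpha_t$. A finite multiset $\mathcal A$ of elements of $S_n$ *represents* a homogeneous symmetric function $f$ of degree $n$ if, for every such $\alpha$,

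$$
\#\{\pi\in\mathcal A:\pi\text{ is }\alpha\text{-increasing}\}=[x^\alpha]f .
$$

Equivalently, $f=\sum_{\pi\in\mathcal A}F_{\operatorname{Des}\pi}$, where $F_D$ is the fundamental quasisymmetric function. Since $f$ is symmetric, this count does not depend on the order of the entries of $\alpha$.

We use four classical facts.

**(F1)** (Gessel–Reutenauer [GR, §§2–3].) If $\lambda$ has $k_r$ parts equal to $r$, then $\mathcal C_\lambda$ represents

$$
L_\lambda=\prod_{r\ge1} h_{k_r}[L_r],\qquad\text{where}\quad L_r=\frac1r\sum_{d\mid r}\mu(d)\,p_d^{\,r/d}.
$$

**(F2)** Every Schur-positive function is represented by some multiset. Indeed, $s_\nu=\sum_T F_{\operatorname{Des}T}$, summed over standard tableaux $T$ of shape $\nu$ [S, Theorem 7.19.7], and we may choose for each $T$ a permutation with the same descent set.

**(F3)** Characters of homogeneous polynomial representations of $GL_N(\mathbb C)$ are Schur-positive. Products and plethysms of Schur-positive functions are Schur-positive [S, Chapter 7, Appendix 2].

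**(F4)** The addition formula and the Cauchy identity [M, §I.8] state that

$$
h_k[f+g]=\sum_{i+j=k}h_i[f]\,h_j[g],\qquad h_k[fg]=\sum_{\nu\vdash k}s_\nu[f]\,s_\nu[g].
$$

## 3. Cyclic extensions and products

Place $1,\dots,n$ clockwise on a circle. Given a nonempty $I\subseteq[n]$, cut the circle just after each point of $I$. This produces $|I|$ *arcs*, each ordered clockwise. Let $\alpha(I)$ be the list of their sizes. For a homogeneous symmetric function $f$ of degree $n$, put

$$
N_f(I)=[x^{\alpha(I)}]f,\qquad N_f(\varnothing)=0,\qquad
c_f(J)=\sum_{I\subseteq J}(-1)^{|J\setminus I|}N_f(I).
$$

By inclusion–exclusion, $c_f$ is the unique function on subsets of $[n]$ such that

$$
\sum_{J\subseteq I}c_f(J)=N_f(I)\qquad\text{for all }I\subseteq[n]. \tag{1}
$$

Both $N_f$ and $c_f$ are linear in $f$ and invariant under rotation of subsets, and $c_f(\varnothing)=0$.

**Lemma 1.** *Let $\mathcal A\subseteq S_n$ represent $f$. The descent map on $\mathcal A$ has a cyclic extension if and only if $c_f(J)\ge0$ for all $J$ and $c_f([n])=0$.*

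*Proof.* For $D\subseteq[n-1]$, the arcs of $D\cup\{n\}$ are consecutive blocks of $[n]$. Hence

$$
N_f(D\cup\{n\})=\#\{\pi\in\mathcal A:\operatorname{Des}\pi\subseteq D\}. \tag{2}
$$

Suppose that a cyclic extension exists. Then $\#\{\pi:\operatorname{cDes}\pi\subseteq I\}=N_f(I)$ for all $I$. This holds by (2) when $n\in I$, hence by rotation for all nonempty $I$, and both sides vanish for $I=\varnothing$. By (1), $c_f(J)=\#\operatorname{cDes}^{-1}(J)$, and the two conditions follow.

Conversely, assume the two conditions. The numbers $c_f(J)$ are then nonnegative integers. Inclusion–exclusion applied to (1) and (2) gives

$$
\#\operatorname{Des}^{-1}(D)=c_f(D)+c_f(D\cup\{n\})\qquad(D\subseteq[n-1]).
$$

Set $\operatorname{cDes}\pi=D$ for any $c_f(D)$ of the elements of $\operatorname{Des}^{-1}(D)$, and set $\operatorname{cDes}\pi=D\cup\{n\}$ for the others. The fibre of $\operatorname{cDes}$ over each $J$ now has size $c_f(J)$. In particular, the fibres over $\varnothing$ and $[n]$ are empty. Since $c_f(J)=c_f(J+1)$, we can let $\rho$ map the fibre over each $J$ bijectively onto the fibre over $J+1$. ∎

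**Lemma 2.** *Let $f$ and $g$ be Schur-positive of degrees $a,b\ge1$, and let $n=a+b$. Then $c_{fg}(J)\ge0$ for all $J\subseteq[n]$, and $c_{fg}([n])=0$.*

*Proof.* By (F2), choose multisets $\mathcal A$ and $\mathcal B$ representing $f$ and $g$. Order each nonempty proper subset of $[n]$ by reading the circle clockwise, starting from the smallest point *outside* that subset.

Consider triples $(S,\sigma,\tau)$ with $S\subseteq[n]$, $|S|=a$, $\sigma\in\mathcal A$ and $\tau\in\mathcal B$. Write $\sigma_1,\dots,\sigma_a$ in the positions $S$, and write $\tau_1+a,\dots,\tau_b+a$ in the positions $[n]\setminus S$, using the orders just defined. This gives a permutation $w\in S_n$. Its cyclic descent set in the sense of Cellini [C] is

$$
\operatorname{CDes}w=\{i\in[n]:w_i>w_{i+1}\},\qquad\text{where } w_{n+1}=w_1 .
$$

This set contains the position of $n$ but not the position of $1$, so it is neither $\varnothing$ nor $[n]$.

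It therefore suffices to prove that $c_{fg}(J)$ is the number of triples with $\operatorname{CDes}w=J$. By (1), we must show that exactly $N_{fg}(I)$ triples satisfy $\operatorname{CDes}w\subseteq I$. For $I=\varnothing$, both numbers are $0$.

Let $I\neq\varnothing$ have arcs $B_1,\dots,B_t$, of sizes $\alpha=(\alpha_1,\dots,\alpha_t)$. Then $\operatorname{CDes}w\subseteq I$ if and only if $w$ increases on every arc. The entries in $S$ are smaller than the other entries, so this is equivalent to the following two conditions for all $j$:

1. $B_j\cap S$ is an initial segment of $B_j$;
2. $w$ increases on $B_j\cap S$ and on $B_j\setminus S$.

The sets $S$ satisfying condition 1 correspond bijectively to decompositions $\alpha=\beta+\gamma$ into nonnegative integer vectors with $\sum_j\beta_j=a$, via $\beta_j=|B_j\cap S|$.

Fix such an $S$. Each $B_j\cap S$ is a run of consecutive points of the circle, and it avoids the point from which we started reading $S$. It is therefore a consecutive block in the order on $S$. So condition 2 asks that $\sigma$ be $\beta'$-increasing, for a rearrangement $\beta'$ of $\beta$ determined by $S$. There are $[x^\beta]f$ such $\sigma$. In the same way, there are $[x^\gamma]g$ choices of $\tau$. The number of triples is thus

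$$
\sum_{\beta+\gamma=\alpha}[x^\beta]f\cdot[x^\gamma]g=[x^\alpha](fg)=N_{fg}(I).\qquad ∎
$$

## 4. A factorization of the Lie function

Let $o(z)$ denote the order of a root of unity $z$. For $m\ge1$ and $a\in\mathbb Z/m$, put

$$
E_{m,a}=\frac1m\sum_{z^m=1}z^{-a}\,p_{o(z)}^{\,m/o(z)} .
$$

These functions go back to Foulkes [F]. We recall why they are Schur-positive. Let $\zeta=e^{2\pi i/m}$, and let $\theta$ cyclically permute the factors of $(\mathbb C^N)^{\otimes m}$, where $N\ge m$. It commutes with $GL_N(\mathbb C)$. If $d=o(\zeta^j)$, then $\theta^j$ permutes the factors in $m/d$ cycles of length $d$, so $\theta^j\circ\operatorname{diag}(x_1,\dots,x_N)^{\otimes m}$ has trace $p_d^{\,m/d}$. Hence $E_{m,a}$ is the character of the image of the projection $\frac1m\sum_{j=0}^{m-1}\zeta^{-aj}\theta^j$, and (F3) applies.

The primitive $d$-th roots of unity sum to $\mu(d)$. Thus $L_r=E_{r,1}$, and $L_r$ is Schur-positive.

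**Lemma 3.** *Let $q$ be a prime with $q^2\mid r$, and put $m=r/q$. Then*

$$
L_r=\sum E_{m,a_1}E_{m,a_2}\cdots E_{m,a_q},
$$

*where the sum is over the tuples $(a_1,\dots,a_q)\in(\mathbb Z/m)^q$ with $a_1+\dots+a_q=1$, taken up to cyclic rotation.*

*Proof.* By Fourier inversion, $\sum_{a}z^aE_{m,a}=p_{o(z)}^{\,m/o(z)}$ whenever $z^m=1$. Raise this to the $q$-th power, multiply by $z^{-1}$, and average over $z$. We obtain

$$
\sum_{a_1+\dots+a_q=1}E_{m,a_1}\cdots E_{m,a_q}=\frac1m\sum_{d\mid m}\mu(d)\,p_d^{\,r/d}=qL_r .
$$

The last equality holds because $q\mid m$, so $m$ and $r$ have the same square-free divisors.

No constant tuple occurs on the left, since $q\mid m$ also rules out $qa\equiv1\pmod m$. As $q$ is prime, every rotation class therefore consists of exactly $q$ tuples, and they contribute equal terms. Divide by $q$. ∎

## 5. Proof of the Theorem

**(b) ⇒ (c).** If $\lambda$ has two distinct part sizes, then (F1) and (F3) express $L_\lambda$ as a product of two Schur-positive functions of positive degree.

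Otherwise $\lambda=(r^k)$, and $r$ is not square-free. Splitting off the first factor of each term in Lemma 3 gives $L_r=\sum_{i=1}^t u_iv_i$, where $u_i$ and $v_i$ are Schur-positive of degrees $m$ and $r-m$, with $0<m<r$. By (F4),

$$
L_\lambda=h_k[L_r]=\sum_{|\nu^1|+\dots+|\nu^t|=k}\Big(\prod_{i=1}^t s_{\nu^i}[u_i]\Big)\Big(\prod_{i=1}^t s_{\nu^i}[v_i]\Big),
$$

where the sum is over $t$-tuples of partitions. By (F3), the two factors in each term are Schur-positive. Their degrees are $km$ and $n-km$.

**(c) ⇒ (a).** By Lemma 2 and linearity, $c_{L_\lambda}(J)\ge0$ for all $J$, and $c_{L_\lambda}([n])=0$. Apply (F1) and Lemma 1.

**(a) ⇒ (b).** Consider the linear functional $f\mapsto c_f([n])$ on symmetric functions of degree $n$. By Lemma 2, it vanishes on products of two Schur functions of positive degree. By bilinearity, it vanishes on all products of two homogeneous symmetric functions of positive degree. Also, $N_{p_n}(I)$ is $1$ if $|I|=1$ and $0$ otherwise, so $c_{p_n}([n])=(-1)^{n-1}n$.

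Suppose that $\lambda=(r^k)$. Modulo the span of such products we have $h_k\equiv p_k/k$, and hence

$$
L_\lambda=h_k[L_r]\equiv\frac1k\,p_k[L_r]=\frac1n\sum_{d\mid r}\mu(d)\,p_{kd}^{\,r/d}\equiv\frac{\mu(r)}n\,p_n .
$$

Therefore $c_{L_\lambda}([n])=(-1)^{n-1}\mu(r)$. If (a) holds, Lemma 1 forces $\mu(r)=0$, so $r$ is not square-free. ∎

## 6. An example

For $r=4$, Lemma 3 reads $L_4=E_{2,0}E_{2,1}=s_{(2)}s_{(1,1)}$. The two factors are represented by $\{12\}$ and $\{21\}$. The construction in Lemma 2 gives the first three rows below. The last row lists the six $4$-cycles, matched to the columns by their descent sets.

| $S$ | $\{1,2\}$ | $\{2,3\}$ | $\{3,4\}$ | $\{1,4\}$ | $\{1,3\}$ | $\{2,4\}$ |
|---|---|---|---|---|---|---|
| $w$ | 1243 | 3124 | 4312 | 2431 | 2413 | 3142 |
| $\operatorname{CDes}w$ | $\{3,4\}$ | $\{1,4\}$ | $\{1,2\}$ | $\{2,3\}$ | $\{2,4\}$ | $\{1,3\}$ |
| $\pi\in\mathcal C_{(4)}$ | 2341 | 4123 | 4312 | 3421 | 2413 | 3142 |

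Setting $\operatorname{cDes}\pi=\operatorname{CDes}w$ recovers the extension displayed in [AHR, §1].

In general, the proof produces a multiset of permutations $w$ on which Cellini's statistic has exactly the required distribution. As in [AHR], the extension on $\mathcal C_\lambda$ itself involves arbitrary choices, made here in Lemma 1.
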